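\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Surface automorphisms that bound in no finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that surface automorphisms need not be virtually null-cobordant. In every genus at least two there are pseudo-Anosov maps such that no lift of any power to any finite cover extends over a nontrivial compression body, or over a compact orientable $3$-manifold bounded by the cover. This holds for every pseudo-Anosov map with orientable foliations and nonzero Sah--Arnoux--Fathi invariant. It also holds for infinitely many maps all of whose singularities have three prongs. We determine the cobordism relations among all these lifts. The proofs rest on a homological eigenvalue that stays simple in every finite cover.
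\end{abstract}

\maketitle

\section{Introduction}\label{Sec-introduction}

This paper studies the problem of extending a surface automorphism over a $3$-manifold when one is free to pass to powers and to finite covers. We show that this freedom is not enough. On each closed orientable surface of genus at least two there are pseudo-Anosov maps none of whose lifts extends, even partially (Theorem \ref{main-virtual}).

Two consequences can be stated without preparation.

\begin{corollary}\label{bundle}
For every $g\geq2$ there is a closed hyperbolic $3$-manifold, fibered over the circle with fiber of genus $g$, such that no finite cover with its induced fibration is the boundary of a bundle of compact orientable $3$-manifolds over the circle.
\end{corollary}

\begin{corollary}\label{lamination}
For every $g\geq2$ there is a pseudo-Anosov map of the closed orientable surface of genus $g$ with the following property. Whenever a finite cover of the surface is identified with a boundary component of a compact orientable irreducible $3$-manifold, neither of the lifted invariant laminations is a projective limit of meridians.
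\end{corollary}

The induced fibration is taken to have connected fibers. A meridian is an essential simple closed curve on the boundary that bounds a disk in the $3$-manifold.

On a fixed surface the extension problem is well understood. The cobordism group of surface automorphisms was computed by Bonahon \cite{Bonahon} and by Edmonds and Ewing \cite{EE}. Casson and Gordon related extension over handlebodies to fibered ribbon knots \cite{CG}. Casson and Long gave an algorithm that detects compressions \cite{CL}, which has been extended by Agol and Ren \cite{AR}. Biringer, Johnson, and Minsky characterized the pseudo-Anosov maps with a compressible power by their invariant laminations \cite{BJM}. These results say little about all finite covers at once. An extension of a lift has no reason to descend, and a homological obstruction on the surface might be cancelled by the new homology of a cover. We are not aware of any earlier discussion of whether every automorphism virtually bounds.

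Let $\phi$ be an orientation-preserving homeomorphism of a closed oriented surface $\Sigma$. A \emph{finite lift} of $\phi$ is a lift of a positive power of $\phi$ to a connected finite cover of $\Sigma$. We say that $\phi$ \emph{bounds} if it extends to a homeomorphism of a compact oriented $3$-manifold with boundary $\Sigma$. We say that it \emph{compresses} if it extends over a nontrivial compression body with exterior boundary $\Sigma$. A map that extends over a handlebody does both. Our main result is the following.

\begin{theorem}\label{main-virtual}
Let $\Sigma$ be a closed connected oriented surface of genus at least $2$.
\begin{enumerate}
\item Let $\phi$ be a pseudo-Anosov map of $\Sigma$ with orientable invariant foliations, whose stretch factor $\lambda$ is Galois conjugate to $\lambda^{-1}$. Then no finite lift of $\phi$ bounds or compresses.
\item There are infinitely many conjugacy classes of pseudo-Anosov maps of $\Sigma$ that have only three-pronged singularities, and of which no finite lift bounds or compresses.
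\end{enumerate}
\end{theorem}

The condition on $\lambda$ in (1) says exactly that the Sah--Arnoux--Fathi invariant is nonzero \cite{CS,DS}. It holds, for example, for lifts of Anosov maps to branched covers of the torus. Neither hypothesis of (1) can be omitted (Remark \ref{sharpness}).

The closest earlier result is due to Strenner \cite{Strenner}. He proved that $\lambda$ and $\lambda^{-1}$ are not conjugate when $\phi$ is lifted from a nonorientable surface, that is, when $\phi$ bounds a twisted interval bundle. His proof uses the fact that the leading homological eigenvalue of a map with orientable foliations is simple \cite{McMullen-billiards}. The assertion about bounding in (1) is obtained by the same idea, combined with the classical Lagrangian obstruction to cobordism (cf.~\cite{Kreck}). To exclude compressions we need simplicity in further covers as well: a suitable double cover of a compression body would contain two copies of the eigenvalue.

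Most of the work goes into (2). If there is a singularity with an odd number of prongs, no finite cover orients the foliations, and the Perron--Frobenius theorem no longer controls the homology of the lifts. McMullen showed that the supremum of the homological spectral radii of the lifts, normalized for powers, is then strictly less than $\lambda$ \cite{McMullen-entropy}, while Liu showed that it is greater than $1$ \cite{Liu}. We construct maps for which the supremum is already attained on $\Sigma$, by an eigenvalue that stays simple in every cover. These maps contain one long Dehn twist. Their action on $1$-chains is an averaging operator with a small proportion of negative weights, and we bound the effect of those weights uniformly over all covers.

The same eigenvalue controls cobordisms between different lifts.

\begin{theorem}\label{main-cobordism}
Let $\phi_1,\dots,\phi_m$ be finite lifts of maps that satisfy the hypotheses of Theorem \ref{main-virtual} (1), or that are constructed for Theorem \ref{main-virtual} (2). Their disjoint union bounds if and only if they can be matched in pairs, with the two maps of each pair conjugate up to isotopy by an orientation-reversing homeomorphism.

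Moreover, in every genus at least $2$ there is an infinite sequence of pseudo-Anosov maps such that, however one finite lift of each is chosen, the lifts are linearly independent in the cobordism group of surface automorphisms.
\end{theorem}

Section \ref{Sec-methodology} divides the problem into an obstruction and a construction. The obstruction is established in Section \ref{Sec-obstruction}, and the construction is carried out in Sections \ref{Sec-persistence} and \ref{Sec-examples}. The results above are deduced in Section \ref{Sec-cobordism}. We do not classify the automorphisms that virtually bound; the cases left open are described in Section \ref{Sec-conclusions}.

\section{Methodology}\label{Sec-methodology}

A finite cover has more homology than the surface it covers, and very little can be said about most of it. Our strategy is to follow a single eigenvalue, and to show that the new homology never supplies a second copy of it. In this section we make that property precise and state what we need to know about it.

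\subsection{Extensions and lifts}
Surfaces are closed and oriented. They are connected and of genus at least $2$, unless they occur in the boundary of a $3$-manifold. An \emph{automorphism} is an orientation-preserving homeomorphism. Covers are connected and unbranched unless we say otherwise. A finite lift of $\phi$ has \emph{exponent} $k$ if it covers $\phi^k$.

A \emph{compression body} is a connected oriented $3$-manifold $U$ obtained from $(F\times[0,1])\sqcup B^3$ by attaching finitely many $1$-handles along $(F\times\{1\})\sqcup\partial B^3$. Here $F$ is a closed surface with no sphere components, possibly empty or disconnected. The \emph{interior boundary} is $\partial_-U=F\times\{0\}$. The rest of the boundary is connected, and is called the \emph{exterior boundary} $\partial_+U$. We call $U$ \emph{trivial} if it is a product $\partial_+U\times[0,1]$. The homomorphism $\pi_1(\partial_+U)\to\pi_1(U)$ is onto, and up to homotopy $U$ is obtained from $\partial_-U$ by attaching cells of dimension at most $1$.

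\subsection{Persistent eigenvalues}
By the eigenvalues of an automorphism $\phi$ of $\Sigma$ we mean those of its action on $H_1(\Sigma;\CC)$, counted with algebraic multiplicity. A finite covering induces a surjection on complex homology. So if $\mu$ is an eigenvalue of $\phi$, then $\mu^k$ is an eigenvalue of every finite lift of exponent $k$.

\begin{definition}
An eigenvalue $\mu$ of $\phi$ is called
\begin{enumerate}
\item \emph{dominant}, if it is simple and all other eigenvalues have smaller modulus;
\item \emph{persistent}, if for every $k\geq1$, $\mu^k$ is dominant for every finite lift of exponent $k$;
\item \emph{reciprocal}, if it is Galois conjugate to $\mu^{-1}$.
\end{enumerate}
\end{definition}

These properties depend only on the isotopy class of $\phi$. If $\phi$ has a persistent reciprocal eigenvalue, then so does each of its finite lifts.

\begin{lemma}\label{characteristic}
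Suppose that $\phi$ fixes a point $v$, and let $\mu$ be an eigenvalue of $\phi$. Assume that for every characteristic subgroup of finite index in $\pi_1(\Sigma,v)$, the eigenvalue $\mu$ is dominant for the basepoint-preserving lift of $\phi$ to the corresponding cover. Then $\mu$ is persistent.
\end{lemma}

\begin{proof}
Let $\phi'$ be a finite lift of exponent $k$, acting on $\Sigma'$. Some power $(\phi')^m$ fixes a point $v'$ over $v$. Choose a characteristic subgroup of finite index in $\pi_1(\Sigma,v)$ that lies in $\pi_1(\Sigma',v')$, and let $\phi''$ be the basepoint-preserving lift of $\phi$ to the corresponding cover. Then $(\phi'')^{km}$ covers $(\phi')^m$. Hence $(\phi')^m$ has at most one eigenvalue of modulus at least $|\mu|^{km}$, and $\mu^k$ is dominant for $\phi'$.
\end{proof}

The following obstruction is proved in Section \ref{Sec-obstruction}.

\begin{theorem}\label{obstruction}
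If an automorphism has a persistent reciprocal eigenvalue, then none of its finite lifts bounds or compresses.
\end{theorem}

\subsection{Two sources of persistence}
The first source is immediate from known results.

\begin{proposition}\label{orientable}
Let $\phi$ be a pseudo-Anosov map with orientable invariant foliations and stretch factor $\lambda$. Then one of $\pm\lambda$ is a persistent eigenvalue of $\phi$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.3]{McMullen-billiards}, such a map has a dominant eigenvalue $\mu=\pm\lambda$. A finite lift of exponent $k$ is again pseudo-Anosov with orientable foliations, and it has stretch factor $\lambda^k$. So it has a dominant eigenvalue of modulus $\lambda^k$, which must be $\mu^k$.
\end{proof}

The second source is the subject of Sections \ref{Sec-persistence} and \ref{Sec-examples}.

\begin{theorem}\label{examples}
On every surface there are pseudo-Anosov maps that have only three-pronged singularities and have a persistent reciprocal eigenvalue. The eigenvalue can be made arbitrarily large.
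\end{theorem}

\section{Obstruction to compression}\label{Sec-obstruction}

This section contains the proof of Theorem \ref{obstruction}. A parity count rules out bounding. For a compression body, the same count only says that the eigenvalue reappears on the interior boundary, and we pass to a double cover to reach a contradiction.

\subsection{Parity of multiplicities}

\begin{lemma}\label{parity}
If an automorphism of a symplectic vector space over $\QQ$ preserves a Lagrangian subspace, then each of its reciprocal eigenvalues has even multiplicity.
\end{lemma}

\begin{proof}
Let $m(\nu)$ be the multiplicity of $\nu$ on the Lagrangian $L$. The quotient by $L$ is equivariantly dual to $L$, so the total multiplicity of $\mu$ is $m(\mu)+m(\mu^{-1})$. The characteristic polynomial on $L$ is rational, so the two terms are equal when $\mu$ is reciprocal.
\end{proof}

For a compact oriented $3$-manifold $W$, the kernel of $H_1(\partial W;\QQ)\to H_1(W;\QQ)$ is Lagrangian. Thus Lemma \ref{parity} applies to the action on $H_1(\partial W;\QQ)$ of any automorphism of $W$.

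\subsection{Proof of Theorem \ref{obstruction}}
The hypothesis passes to finite lifts. So it suffices to show that an automorphism $\phi$ of $\Sigma$ with a persistent reciprocal eigenvalue $\mu$ neither bounds nor compresses. Since $\mu$ is simple, $\phi$ does not bound, by Lemma \ref{parity}.

Suppose that $\phi$ extends to an automorphism $\Phi$ of a nontrivial compression body $U$ with $\partial_+U=\Sigma$. After passing to a power, $\Phi$ preserves each component of $\partial_-U$. The multiplicity of $\mu$ is even on $\partial U$ and is $1$ on $\Sigma$. Hence $\mu$ is an eigenvalue of $\Phi$ on some component $F$ of $\partial_-U$.

Write $\pi_1(U)=\pi_1(F)*G$, where $G$ is a free product of closed orientable surface groups and infinite cyclic groups. Since $U$ is nontrivial, so is $G$. There is therefore an epimorphism $\pi_1(U)\to\ZZ/2$ that kills $\pi_1(F)$. Let $U'\to U$ be the associated double cover. The preimage of $F$ consists of two copies $F_1,F_2$. The preimage $\Sigma'$ of $\Sigma$ is connected, and $\pi_1(\Sigma')\to\pi_1(U')$ is onto.

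Some power $\Phi^k$ has a lift $\Phi'$ to $U'$ that preserves both $F_1$ and $F_2$. On each of them $\Phi'$ is conjugate to $\Phi^k|_F$. Up to homotopy, $U'$ is obtained from the preimage of $\partial_-U$ by attaching cells of dimension at most $1$. We thus have equivariant maps
$$H_1(F_1;\CC)\oplus H_1(F_2;\CC)\hookrightarrow H_1(U';\CC)\twoheadleftarrow H_1(\Sigma';\CC).$$
It follows that $\mu^k$ has multiplicity at least $2$ for $\Phi'|_{\Sigma'}$. But this map is a finite lift of $\phi$ of exponent $k$, which contradicts persistence. \qed

\section{Persistence under long twists}\label{Sec-persistence}

In this section we produce persistent eigenvalues without assuming that any foliation is orientable (Proposition \ref{longTwist}).

The idea is as follows. Suppose first that an automorphism sends the edges of an oriented graph to positive edge paths. After normalization by a Perron--Frobenius eigenvector, its action on the $1$-chains of any finite cover is a Markov operator. It is standard that such an operator decreases a weighted square norm by a sum of variances. This formula survives when some edges are traversed backwards, but some of its terms become negative. We arrange that the paths have length comparable to $n$ and contain only boundedly many backward edges. The positive terms then control each negative term, and the negative terms have total weight $O(1/n)$. All the comparisons take place in the universal cover, so the constants do not depend on the finite cover.

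Subsection \ref{Subsec-substitutions} defines the maps, and Subsection \ref{Subsec-overlap} proves a connectedness property of their positive part. Subsections \ref{Subsec-variance} and \ref{Subsec-estimate} contain the formula and the estimate, which are combined in Subsection \ref{Subsec-proofLongTwist}.

\subsection{Substitutions on a chain}\label{Subsec-substitutions}
Let $\Sigma$ have genus $g$. Take a chain of simple closed curves $c_1,\dots,c_{2g}$, so that consecutive curves cross once and all other pairs are disjoint. Their union is a graph $\Gamma$ whose vertices are the $2g-1$ crossings. The complement of $\Gamma$ is one open disk, so $H_1(\Gamma)=H_1(\Sigma)$. Put
$$A=c_1\cup c_3\cup\dots\cup c_{2g-1},\qquad B=c_2\cup c_4\cup\dots\cup c_{2g}.$$
Orient the curves successively so that $B$ crosses $A$ from right to left at every vertex. This orients the edges of $\Gamma$.

Let $f$ be an automorphism fixing every vertex. A \emph{substitution} for $f$ assigns to each edge $e$ an edge path, written $f(e)$, that is homotopic relative to its endpoints to the image of $e$. We compose substitutions without cancelling backtracks. A substitution is \emph{positive} if its paths traverse edges only in the positive direction. The \emph{matrix} of a substitution is that of the induced map $f_\#$ on $1$-chains. We have $\partial f_\#=\partial$, and $f_\#$ restricts to the action of $f$ on $H_1(\Gamma)=H_1(\Sigma)$.

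All edges arriving transversely at a curve $c$ of the chain come from the same side. Let $t_c$ be a Dehn twist supported in a thin annulus on that side of $c$. We take it to turn right if $c\subset A$ and left if $c\subset B$. Then $t_c$ fixes the vertices and has the positive substitution
$$t_c(e)=\begin{cases}e\,c_x&\text{if $e\not\subset c$ and $e$ ends at a vertex $x\in c$,}\\ e&\text{otherwise,}\end{cases}$$
where $c_x$ is the loop $c$ based at $x$. Let $T_A$ and $T_B$ be the products of the $t_c$ over the components of $A$ and of $B$ respectively. Set $\psi_0=T_A^2T_B^2$.

The path $\psi_0(e)$ contains $e$, and it contains the whole of the other curve through the terminal vertex of $e$. Since $\Gamma$ is connected, the matrix of $\psi_0$ is irreducible with positive diagonal. Fix $m\geq2$ such that all entries of the matrix of $\psi_0^{m-1}$ are positive, and put $\psi=\psi_0^m$.

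The curve $a=c_1$ contains only one vertex $v$, so it is a single edge. Let $b$ be the edge of $c_2$ that ends at $v$, and write $t=t_a$. For every integer $n$, the substitution of $t^n$ sends $b$ to $ba^n$ and fixes all other edges.

\begin{proposition}\label{longTwist}
Let $\tau$ be any automorphism of $\Sigma$ that fixes $A$ pointwise. For all sufficiently large $n$, the automorphism
$$\phi_n=\psi\,\tau\,t^n\,\psi$$
has a persistent eigenvalue $\mu_n$, and $\mu_n\to+\infty$.
\end{proposition}

Choose substitutions for $\tau$ and $\tau^{-1}$ that send the edge $a$ to itself. Composition gives a substitution for $\phi_n$.

\begin{convention}
In the rest of this section $n$ is large. The letter $C$ denotes positive constants that may change from line to line. They depend on the choices made so far, but not on $n$, and not on the finite cover or the function $u$ introduced below.
\end{convention}

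\subsection{Overlapping images}\label{Subsec-overlap}
Let $\Pi=\pi_1(\Sigma,v)$ act on the universal cover of $\Sigma$, with basepoint $\tilde v$. The preimage $\widetilde\Gamma$ of $\Gamma$ is connected. We lift each automorphism $f$ above so that it fixes $\tilde v$, lift its substitution accordingly, and keep the same notation. Thus $f(\gamma e)=f_*(\gamma)f(e)$ for $\gamma\in\Pi$ and edges $e$ of $\widetilde\Gamma$.

Let $\tilde a$ be the lift of $a$ starting at $\tilde v$, and let $\tilde b$ be the lift of $b$ ending at $\tilde v$. Define
$$S=\{\text{edges $e$ of $\widetilde\Gamma$ such that $\psi(e)$ traverses $\tilde b$}\}.$$
This set is nonempty and finite, since each occurrence of $b$ in the substitution for $\psi$ on $\Gamma$ determines one such edge. Two paths \emph{overlap} if they have an edge in common.

\begin{lemma}\label{connected}
Any two edges of $\widetilde\Gamma$ are joined by a finite sequence of edges in which consecutive terms lie in a common $\Pi$-translate of $S$.
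\end{lemma}

\begin{proof}
Call two edges equivalent if they are so joined. If $\psi_0(e_1)$ and $\psi_0(e_2)$ share an edge $e_3$, then $e_1$ and $e_2$ are equivalent. Indeed, $\psi_0^{m-1}(e_3)$ traverses some $\gamma\tilde b$, so both edges lie in $\psi_*^{-1}(\gamma)S$.

A \emph{$B$-line} is a component of the preimage of $B$, and similarly for $A$. For a line $L$, let $E(L)$ be the set of all edges whose terminal vertex lies on $L$. The map $T_B^2$ carries a $B$-line $L$, edge by edge, onto a $B$-line $L'$. It sends the transverse edge ending at $x\in L$ to a transverse edge ending on $L'$, followed by two periods of $L'$ ending at $T_B^2(x)$. This path contains the images of the last two edges of $L$ before $x$. Consequently:
\begin{enumerate}
\item[(i)] any two edges of $E(L)$ are joined by a sequence in which consecutive terms have overlapping images under $T_B^2$;
\item[(ii)] every edge of $E(L')$ lies in the image of an edge of $E(L)$.
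\end{enumerate}
The same statements hold for $T_A^2$ and $A$-lines.

By (i), for each $B$-line $L$ the set $E(L)$ lies in one equivalence class. Label all edges of $E(L')$ with this class. Every edge then has exactly one label, and every class occurs as a label. If two edges have overlapping images under $T_A^2$, then their labels agree, by (ii) and the first paragraph. So by (i) for $T_A^2$, the label is also constant on $E(L)$ for each $A$-line $L$. The sets $E(L)$ of two crossing lines intersect, and $\widetilde\Gamma$ is connected. Hence there is only one label.
\end{proof}

\subsection{The variance formula}\label{Subsec-variance}
Let $R$ be the map on $1$-chains of $\Gamma$ that sends $b$ to $a$ and all other edges to $0$. Since $\tau(a)=a$, the matrix of $\phi_n$ is
$$N=\psi_\#\tau_\#\psi_\#+n\,\psi_\#R\,\psi_\#.$$
All entries of $\psi_\#R\,\psi_\#$ are positive. So all entries of $N$ lie between $n/C$ and $Cn$. Let $\mu=\mu_n$ be the Perron--Frobenius eigenvalue of $N$, with right and left eigenvectors $r$ and $l$. Then $n/C\leq\mu\leq Cn$, and we may take all entries of $r$ and $l$ to lie between $1/C$ and $1$. From $\mu\,\partial r=\partial Nr=\partial r$ we see that $r$ is a cycle. Hence $\mu$ is an eigenvalue of $\phi_n$. We also regard $r$ and $l$ as functions on the edges of any cover of $\Gamma$.

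Let $e'$ be an edge of $\widetilde\Gamma$. A \emph{passage} over $e'$ consists of an edge $e$ of $\widetilde\Gamma$, together with a position at which the path $\phi_n(e)$ traverses $e'$. For a passage $o$, we call $s(o)=e$ its \emph{source}, and we let $\epsilon(o)=\pm1$ record the direction of traversal. The set $O(e')$ of passages over $e'$ is in bijection with the occurrences of the projection of $e'$ in the substitution for $\phi_n$ on $\Gamma$. So it has at most $Cn$ elements. At most $C$ of them are negative, because $\psi$ is positive and $\tau t^n(b)=\tau(b)a^n$. The weights
$$w(o)=\epsilon(o)\,\frac{r(s(o))}{\mu\,r(e')}$$
satisfy
\begin{equation}\label{weights}
\sum_{o\in O(e')}w(o)=1,\qquad \frac1{Cn}\leq|w(o)|\leq\frac Cn.
\end{equation}

Now let $\Pi'$ be a characteristic subgroup of finite index in $\Pi$, with covers $\Gamma'\subset\Sigma'$. Let $u$ be a complex function on the edges of $\Gamma'$, or equivalently a $\Pi'$-invariant function on the edges of $\widetilde\Gamma$. Define
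$$(Pu)(e')=\sum_{o\in O(e')}w(o)\,u(s(o)),\qquad \|u\|^2=\sum_{e\subset\Gamma'}l(e)\,r(e)\,|u(e)|^2.$$
If we identify $u$ with the chain $\sum r(e)u(e)\,e$, then $\mu P$ is the action of the lifted substitution on $C_1(\Gamma';\CC)$. The function $u$ also defines a $\Pi$-invariant pseudometric on the edges of $\widetilde\Gamma$, by
$$d(e_1,e_2)^2=\sum_{\gamma\in\Pi/\Pi'}|u(\gamma e_1)-u(\gamma e_2)|^2.$$

Fix a set $D$ containing one lift to $\widetilde\Gamma$ of each edge of $\Gamma$. We choose it independently of $n$, and so that it contains an edge $e_*$ of the path $\psi(\tilde a)$.

\begin{lemma}\label{variance}
We have
$$\|u\|^2-\|Pu\|^2=\frac12\sum_{e'\in D}l(e')\,r(e')\sum_{o,o'\in O(e')}w(o)\,w(o')\,d\bigl(s(o),s(o')\bigr)^2.$$
\end{lemma}

\begin{proof}
For real numbers $w_o$ with sum $1$ and complex numbers $x_o$,
$$\Bigl|\sum_o w_ox_o\Bigr|^2=\sum_o w_o|x_o|^2-\frac12\sum_{o,o'}w_ow_{o'}|x_o-x_{o'}|^2.$$
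The edges $(\phi_n)_*(\gamma)e'$, for $e'\in D$ and $\gamma\in\Pi/\Pi'$, represent each edge of $\Gamma'$ once. By equivariance, the value of $Pu$ on such an edge is $\sum_{o\in O(e')}w(o)\,u(\gamma s(o))$. Apply the identity to this value, multiply by $l(e')r(e')$, and sum over $\gamma$ and $e'$. The left sides add up to $\|Pu\|^2$, and the subtracted terms add up to the expression in the lemma.

For an edge $e$ of $\Gamma$, let $M(e)$ be the sum of $|u|^2$ over its lifts to $\Gamma'$. The remaining terms add up to
$$\sum_{e,e'\subset\Gamma}\frac{l(e')\,N(e',e)\,r(e)}{\mu}\,M(e)=\sum_{e\subset\Gamma}l(e)\,r(e)\,M(e)=\|u\|^2,$$
as required.
\end{proof}

\subsection{Control of the negative terms}\label{Subsec-estimate}
Regard the loop $a$ as an element of $\Pi$, and put $h=\psi_*^{-1}(a)$. Define $\Delta\geq0$ by
$$\Delta^2=\frac1{n^2}\sum_{i,j=1}^n\ \sum_{e_1,e_2\in S}d(h^ie_1,h^je_2)^2.$$

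\begin{lemma}\label{positiveTerms}
In Lemma \ref{variance}, the terms with $\epsilon(o)=\epsilon(o')$ contribute at least $\Delta^2/C$.
\end{lemma}

\begin{proof}
All these terms are nonnegative. The path $\tau t^n(\tilde b)$ ends at $\tilde v$, and its last $n$ edges are $a^{-n}\tilde a,\dots,a^{-1}\tilde a$. Since $\tau_*$ and $t_*$ fix $a$, the path $\tau t^n(a^j\tilde b)$ traverses $\tilde a$ positively for $1\leq j\leq n$. For $e\in S$, the path $\psi(h^je)=a^j\psi(e)$ traverses $a^j\tilde b$. Finally, $\psi(\tilde a)$ traverses $e_*$.

Each pair $(e,j)$ therefore gives a positive passage over $e_*$ with source $h^je$. Different pairs give different passages, because the passage determines both its source and the intermediate edge $a^j\tilde b$. By \eqref{weights}, these passages alone contribute at least $\Delta^2/C$.
\end{proof}

\begin{lemma}\label{diameter}
For all $e'\in D$ and $o,o'\in O(e')$, we have $d(s(o),s(o'))\leq C\Delta$. If $\Delta=0$, then $u$ is constant.
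\end{lemma}

\begin{proof}
Fix $e_0\in S$, and write $|\gamma|=d(e_0,\gamma e_0)$. Since $d$ is invariant, this function on $\Pi$ is symmetric and subadditive.

\medskip\noindent\textbf{Step 1}. We bound the distance between fixed edges. For $e_1,e_2\in S$, invariance and the triangle inequality give
$$d(e_1,e_2)^2\leq 2d(h^ie_1,h^je_1)^2+2d(h^je_1,h^ie_2)^2.$$
Averaging over $1\leq i,j\leq n$ yields $d(e_1,e_2)\leq2\Delta$. By Lemma \ref{connected}, every finite set of edges that is chosen independently of $n$ has diameter at most $C\Delta$. In particular, if $\Delta=0$ then $d$ vanishes and $u$ is constant.

\medskip\noindent\textbf{Step 2}. We bound the powers of $h$. For $1\leq k\leq n/2$,
$$|h^k|^2\leq2d(h^ie_0,h^je_0)^2+2d(h^je_0,h^{i+k}e_0)^2.$$
Averaging over $1\leq i\leq n-k$ and $1\leq j\leq n$ yields $|h^k|^2\leq8\Delta^2$. An integer of absolute value at most $n$ is a sum of three integers of absolute value at most $n/2$. So $|h^k|\leq9\Delta$ whenever $|k|\leq n$.

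\medskip\noindent\textbf{Step 3}. We reduce every source to the first two steps. Define the \emph{$n$-length} of an edge path to be the least number of pieces into which its projection to $\Gamma$ can be cut, where each piece is a single edge or a power $a^k$ with $|k|\leq n$. Passing to a subpath does not increase the $n$-length. The substitutions $\tau^{\pm1}$ and $t^{\pm n}$ multiply it by at most $C$.

Let $e$ be the source of a passage over $e'\in D$. There are edges $e_1$ in $\psi(e)$ and $e_2$ in $\tau t^n(e_1)$ such that $\psi(e_2)$ traverses $e'$. The last condition confines $e_2$ to a finite set independent of $n$. The path $\tau t^n(e_1)$ contains $e_2$ and has $n$-length at most $C$. So its initial vertex is joined to $\tilde v$ by a path of $n$-length at most $C$. Applying $t^{-n}\tau^{-1}$, we find that the same is true of the initial vertex of $e_1$.

It follows that $e_1\in\gamma D$, where $\gamma$ is represented by a loop of $n$-length at most $C$. Such an element is a product of at most $C$ factors, each of which lies in a fixed finite subset of $\Pi$ or is a power $a^k$ with $|k|\leq n$. By Steps 1 and 2,
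$$|\psi_*^{-1}(\gamma)|\leq C\Delta.$$
Write $e=\psi_*^{-1}(\gamma)e_3$. Then $\psi(e_3)$ traverses an edge of $D$, so $e_3$ lies in a finite set independent of $n$. Therefore
$$d(e_0,e)\leq|\psi_*^{-1}(\gamma)|+d(e_0,e_3)\leq C\Delta,$$
which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{longTwist}}\label{Subsec-proofLongTwist}
In Lemma \ref{variance} there are at most $Cn$ terms with $\epsilon(o)\neq\epsilon(o')$. By \eqref{weights} and Lemma \ref{diameter}, each has absolute value at most $C\Delta^2/n^2$. Together with Lemma \ref{positiveTerms}, this gives
$$\|u\|^2-\|Pu\|^2\geq\Bigl(\frac1C-\frac Cn\Bigr)\Delta^2.$$
Take $n$ so large that the coefficient is positive. This choice does not depend on $\Pi'$.

Then $\|Pu\|\leq\|u\|$, and equality forces $u$ to be constant. The constants are fixed by $P$. So every eigenvalue of $P$ other than $1$ has modulus less than $1$, and the eigenspace of $1$ is a line. There is no nontrivial Jordan block at $1$, because the powers of $P$ are bounded.

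Hence, on $C_1(\Gamma';\CC)$, the lift of $\phi_n$ has $\mu$ as a simple eigenvalue, and all its other eigenvalues have smaller modulus. The space $H_1(\Sigma';\CC)$ is an equivariant quotient of the subspace of cycles, and $\mu$ occurs on it because $\mu$ is an eigenvalue of $\phi_n$. So $\mu$ is dominant for the lift to $\Sigma'$. By Lemma \ref{characteristic}, $\mu$ is persistent. Finally, $\mu\geq n/C$. \qed

\section{Three-pronged examples}\label{Sec-examples}

In this section we prove Theorem \ref{examples} by choosing $\tau$ and $n$ in Proposition \ref{longTwist}. The choice of $\tau$ determines the singularities, and the choice of $n$ makes the eigenvalue reciprocal.

\subsection{Singularities in Penner's construction}
The following lemma is Penner's construction \cite{Penner}, with the singularities recorded. Since we need them exactly, we include a proof using a flat model. The recutting in the proof is a variant of the staircase moves of \cite{DU}.

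\begin{lemma}\label{Penner}
Let $A^+$ and $B$ be transverse multicurves on $\Sigma$, possibly with parallel components, whose complementary regions are disks with at least four corners. Let $\phi$ be a product of right twists about components of $A^+$ and left twists about components of $B$, in which every component occurs. Then $\phi$ is isotopic to a pseudo-Anosov map. It has one $k$-pronged singularity for each region with $2k\geq6$ corners, and no other singularities.
\end{lemma}

\begin{proof}
Denote the components by $\gamma_1,\dots,\gamma_p$ and their twists by $t_1,\dots,t_p$. Put $\Omega_{ij}=|\gamma_i\cap\gamma_j|$ for $i\neq j$, and $\Omega_{ii}=0$. Let $Q_i$ be the linear map of $\CC^p$ that adds $\sum_j\Omega_{ij}z_j$ to the coordinate $z_i$. Let $J$ be the diagonal matrix with entry $1$ for components of $A^+$ and $-1$ for components of $B$. Then $Q_i^{-1}=JQ_iJ$. Consider the convex set
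$$Z=\{z\in\CC^p:\ \mathrm{Re}\,z>0,\ J\,\mathrm{Im}\,z>0\},$$
where the inequalities are coordinatewise.

The cell decomposition dual to $A^+\cup B$ has one square for each crossing. Given $z\in Z$, identify the square at a crossing of $\gamma_i$ and $\gamma_j$, preserving orientation, with a parallelogram. Its sides crossed by $\gamma_i$ are to be $\pm z_i$, and its sides crossed by $\gamma_j$ are to be $\pm z_j$. This defines a half-translation structure $X(z)$ on $\Sigma$. The cone angle in a region with $2k$ corners is a multiple of $\pi$ and is continuous in $z$. It equals $k\pi$ when the parallelograms are rectangles, and hence for every $z\in Z$.

Suppose that $z$ and $Q_iz$ both lie in $Z$. The parallelograms along $\gamma_i$ develop onto the strip between a periodic broken line and its translate by $z_i$. The period is $\zeta=\sum_j\Omega_{ij}z_j$. The same strip is tiled by parallelograms with $z_i$ replaced by $z_i+\zeta$, since the edges $z_j$ of the broken line point to the same side of both vectors. The period points to the right of $z_i$ if $\gamma_i\subset A^+$, and to the left if $\gamma_i\subset B$. So the new tiling is the image of the old one under $t_i$. In other words, $t_i^*X(z)$ is isotopic to $X(Q_iz)$.

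Write $\phi=t_{i_1}\cdots t_{i_s}$ and $Q=Q_{i_s}\cdots Q_{i_1}$. Both $Q$ and $JQ^{-1}J$ are entrywise at least $I+\Omega$, so they are primitive. Thus there are real vectors $x,y$ with $x>0$ and $Jy>0$, and numbers $\lambda,\lambda'>1$, such that $Qx=\lambda x$ and $Q^{-1}y=\lambda'y$. Put $z=x+\sqrt{-1}\,y$. Every partial product $Q_{i_j}\cdots Q_{i_1}z$ lies in $Z$. This is clear for the real part, and the imaginary part equals
$$\frac1{\lambda'}\,J\,Q_{i_{j+1}}\cdots Q_{i_s}\,Jy.$$
Hence $\phi^*X(z)$ is isotopic to $X(Qz)$. So $\phi$ is isotopic to an affine automorphism of $X(z)$ with derivative $\pm\mathrm{diag}(\lambda,1/\lambda')$. Comparing areas gives $\lambda'=\lambda$, and the lemma follows.
\end{proof}

\subsection{Cutting the complement into hexagons}
We return to the multicurves $A$ and $B$ of Subsection \ref{Subsec-substitutions}.

\begin{construction}\label{hexagons}
There is a multicurve $A^*$, disjoint from $A$ and transverse to $B$, such that the complement of $A\cup A^*\cup B$ consists of quadrilaterals and $4g-4$ hexagons.
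\end{construction}

\begin{proof}
Cutting $\Sigma$ along $\Gamma$ gives a polygon whose $8g-4$ sides lie alternately on $A$ and on $B$. Put $k=4g-2$, and label the sides on $B$ cyclically by $\ZZ/k$.

Take an auxiliary $k$-gon with vertex set $\ZZ/k$. Choose a triangulation of it that contains the diagonal from $0$ to $k/2$ and is invariant under $j\mapsto j+k/2$. Let $d_j$ be the number of diagonals at $j$. Since $k/2$ is odd, $\sum_j(-1)^jd_j=0$. This is the condition for the cyclic system
$$x_{j-1}+x_j+d_j=\kappa\qquad(j\in\ZZ/k)$$
to have an integer solution, for any integer $\kappa$. Adding a constant to all $x_j$, and twice that constant to $\kappa$, we may assume that every $x_j$ is positive.

In the original polygon, draw one arc between the corresponding sides for each diagonal, and draw $x_j$ parallel arcs from side $j$ to side $j+1$. These arcs can be made disjoint. Every side on $B$ carries $\kappa$ endpoints, so we may arrange that they match in $\Sigma$ and form a multicurve $A^*$. The $k-2$ triangles give hexagons, and all other regions are quadrilaterals.
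\end{proof}

\subsection{Proof of Theorem \ref{examples}}
Let $\tau$ be the product of the right twists about the components of $A^*$, supported away from $A$. Lemma \ref{Penner} applies to $\phi_n=\psi\tau t^n\psi$, with $A^+=A\cup A^*$. So $\phi_n$ is isotopic to a pseudo-Anosov map whose $4g-4$ singularities all have three prongs. For large $n$ it has a persistent eigenvalue $\mu_n$, and $\mu_n\to+\infty$, by Proposition \ref{longTwist}.

It remains to make $\mu_n$ reciprocal. On $H_1(\Sigma;\QQ)$, the map $t^n$ differs from the identity by $n$ times a fixed operator of rank one. So the characteristic polynomial of $\phi_n$ has the form $p_0(x)+np_1(x)$, with $p_0,p_1\in\QQ[x]$ and $\deg p_1<\deg p_0$. We have $p_1\neq0$ because $\mu_n$ is unbounded. Let $\delta$ be the greatest common divisor of $p_0$ and $p_1$. The polynomial
$$q(x,y)=\frac{p_0(x)+y\,p_1(x)}{\delta(x)}$$
is linear in $y$ with coprime coefficients, so it is irreducible in $\QQ[x,y]$. By Hilbert's irreducibility theorem, $q(x,n)$ is irreducible for infinitely many positive integers $n$.

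Both $\mu_n$ and $\mu_n^{-1}$ are eigenvalues of $\phi_n$, since its action is symplectic. For large $n$ neither is a root of $\delta$, so both are roots of $q(x,n)$. Hence $\mu_n$ is reciprocal for infinitely many $n$. \qed

\section{Virtual cobordism}\label{Sec-cobordism}

In this section we deduce the results stated in the introduction. Theorem \ref{main-virtual} and its corollaries follow at once from Section \ref{Sec-methodology}. Theorem \ref{main-cobordism} also uses the characteristic submanifold.

\subsection{Proof of Theorem \ref{main-virtual} and its corollaries}
Under the hypotheses of (1), the persistent eigenvalue $\pm\lambda$ of Proposition \ref{orientable} is reciprocal, so Theorem \ref{obstruction} applies. Statement (2) follows from Theorems \ref{obstruction} and \ref{examples}. There are infinitely many conjugacy classes because the dominant eigenvalues are unbounded.

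Let $\phi$ be any of these maps. Its mapping torus is hyperbolic \cite{Thurston-fiber}. The induced fibration of any finite cover has a finite lift of $\phi$ as its monodromy. This proves Corollary \ref{bundle}.

For Corollary \ref{lamination} we use \cite[Theorem 1.1]{BJM}. That theorem concerns a pseudo-Anosov map on a compressible boundary component of a compact orientable irreducible $3$-manifold. It says that if one of the invariant laminations is a projective limit of meridians, then some power of the map extends over a nontrivial compression body. Every finite cover of $\Sigma$ carries a finite lift of $\phi$, and no power of that lift compresses. The corollary follows. \qed

\begin{remark}\label{sharpness}
Both hypotheses of Theorem \ref{main-virtual} (1) are needed. The Arnoux--Yoccoz maps have orientable foliations, but they are lifted from nonorientable surfaces \cite{Strenner}, so they bound twisted interval bundles. On the other hand, take two meridians that fill the boundary of a handlebody and have intersection number $i$. The right twist about one, composed with the left twist about the other, extends over the handlebody. It is pseudo-Anosov with $\lambda+\lambda^{-1}=i^2+2$ \cite{Thurston-surfaces}, so $\lambda$ is conjugate to $\lambda^{-1}$.
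\end{remark}

\subsection{Proof of Theorem \ref{main-cobordism}}
Each $\phi_i$ is pseudo-Anosov and has a persistent reciprocal eigenvalue. These are the only properties we use, and they do not depend on the orientations of the surfaces $\Sigma_i$. A matched pair bounds a product. Conversely, suppose that $\Phi$ is an automorphism of a compact oriented $3$-manifold $W$, with $\partial W=\bigsqcup\Sigma_i$ and $\Phi|_{\Sigma_i}=\phi_i$. We may assume that $W$ is connected. Once incompressibility is known, the argument is of a familiar kind (cf.~\cite{Bonahon,MN}).

\medskip\noindent\textbf{Step 1}. Each $\Sigma_i$ is incompressible. Compress $\Sigma_i$ in $W$ as far as possible, and cap off abstractly any spheres that arise. By the loop theorem, this gives a compression body $U$ such that $\pi_1(\Sigma_i)\to\pi_1(U)$ and $\pi_1(\Sigma_i)\to\pi_1(W)$ have the same kernel. The map $\phi_i$ preserves this kernel, so it extends over $U$ (see \cite{CG,BJM}). By Theorem \ref{obstruction}, $U$ is trivial.

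\medskip\noindent\textbf{Step 2}. We pass to a prime summand $Y$ of $W$ with nonempty boundary. It is irreducible with incompressible boundary. So $Y$ is aspherical, and $\pi_1(Y)$ is a noncyclic, freely indecomposable free factor of $\pi_1(W)$.

For each $\Sigma_i\subset\partial Y$, choose a representative of the outer automorphism $\Phi_*$ that preserves $\pi_1(\Sigma_i)\leq\pi_1(Y)$ and induces $\phi_i$ on it. By the Kurosh subgroup theorem, this representative sends $\pi_1(Y)$ to a conjugate of the group of a prime summand. That conjugate meets $\pi_1(Y)$ nontrivially, so it equals $\pi_1(Y)$. Since $\pi_1(Y)$ is its own normalizer, all these representatives induce the same outer automorphism of $\pi_1(Y)$. Hence there is a homotopy equivalence $\Theta:Y\to Y$ that restricts to $\phi_i$ on each $\Sigma_i\subset\partial Y$.

\medskip\noindent\textbf{Step 3}. The summand $Y$ is a product. Suppose first that $Y$ is not an interval bundle over a closed surface. By Waldhausen's theorem \cite[Theorem 6.1]{Waldhausen}, we may then take $\Theta$ to be a homeomorphism. Fix $\Sigma_i\subset\partial Y$. The characteristic submanifold of $Y$ meets $\Sigma_i$ in an essential subsurface that is invariant under $\phi_i$ up to isotopy. As $\phi_i$ is pseudo-Anosov, this subsurface is empty or is all of $\Sigma_i$. The second case would make $Y$ an interval bundle. In the first case, no essential annulus meets $\Sigma_i$. But twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $Y$ \cite[Corollary 27.6]{Johannson}. Then $\phi_i$ would have finite order, which is impossible.

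So $Y$ is an interval bundle. If it were twisted, the kernel of $H_1(\partial Y;\QQ)\to H_1(Y;\QQ)$ would be a $\phi_i$-invariant Lagrangian in $H_1(\Sigma_i;\QQ)$, contrary to Lemma \ref{parity}. Thus $Y$ is a product, with ends $\Sigma_i$ and $\Sigma_j$. The product identification of the ends reverses their boundary orientations. Because $\Theta$ extends both maps, this identification conjugates $\phi_i$ to $\phi_j$ up to homotopy, and hence up to isotopy. The prime summands with boundary therefore give the required matching.

\medskip\noindent\textbf{Step 4}. We construct the independent sequence. For each prime $p\equiv3\pmod4$, Pell's equation gives an Anosov matrix in $\mathrm{SL}_2(\ZZ)$ with eigenvalues in $\QQ(\sqrt p)$. Some power of it lifts to a double cover of the torus branched over $2g-2$ rational points. This gives a pseudo-Anosov map $f_p$ in genus $g$ that satisfies the hypotheses of Theorem \ref{main-virtual} (1). Let $f_p'$ be any finite lift of $f_p$. Its dominant eigenvalue $\mu$ generates $\QQ(\sqrt p)$, so the maps $f'_p$ for distinct primes are not conjugate.

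By the first part of the theorem, a nontrivial relation among the cobordism classes of the $f'_p$ would give an orientation-reversing homeomorphism $\iota$ that commutes with some $f_p'$ up to isotopy. The eigenlines of $\mu$ and $\mu^{-1}$ span the complexification of a rational plane $V$ in homology, on which the intersection form is nondegenerate. The map $f'_p$ makes $V$ a one-dimensional vector space over $\QQ(\sqrt p)$. So $\iota$ acts on $V$ as multiplication by an element of that field. This element has norm $-1$, because $\iota$ negates the intersection form. However, $x^2-py^2=-z^2$ has no nonzero integer solution, since $-1$ is not a square modulo $p$. This contradiction proves independence. \qed

\section{Conclusions}\label{Sec-conclusions}

A single homological eigenvalue can obstruct the extension of a surface automorphism in all finite covers simultaneously. Orientability of the invariant foliations is one way to keep that eigenvalue simple, but it is not necessary. Our examples with three-pronged singularities are nevertheless special, since their substitutions are close to positive ones. The method gives no information when the leading eigenvalue can be repeated or exceeded in a cover. We end with the cases that we have not been able to treat.

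\begin{question}
Does a random mapping class have a finite lift that compresses? Is there a pseudo-Anosov element of the Torelli group with no such lift?
\end{question}

An element of the Torelli group has no dominant eigenvalue, so the second question would need a different obstruction.

\begin{question}
Which pseudo-Anosov maps with orientable foliations and vanishing Sah--Arnoux--Fathi invariant have a finite lift that bounds?
\end{question}

Strenner asked whether the vanishing of this invariant always comes from some symmetry \cite{Strenner}. By Theorem \ref{main-virtual}, vanishing already follows from the existence of one finite lift that bounds or compresses. We do not know whether the converse holds.

Finally, Corollary \ref{bundle} concerns the induced fibration only, whereas a finite cover may fiber in many ways.

\begin{question}
Does every closed hyperbolic $3$-manifold have a finite cover that bounds a handlebody bundle over the circle, for some choice of fibration?
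\end{question}

\end{document}
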